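# A short proof of the equations for coordinate-wise squares of linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Görlach and Kaihnsa found set-theoretic equations for the coordinate-wise square of a linear space whose point configuration lies on a unique quadric. Their proof is computer-assisted. We give a short proof by linear algebra, based on one identity in the exterior algebra. We then use the same identity to show that the equations minimally generate the vanishing ideal, as those authors conjectured.

## 1. Introduction

We work over $\mathbb C$. Let $L\subset\mathbb P^n$ be a linear space of dimension $k\ge1$, parametrised by $x\mapsto[z_0^Tx:\dots:z_n^Tx]$, where $z_0,\dots,z_n$ span $\mathbb C^{k+1}$. The nonzero $z_i$ form the *point configuration* $Z\subset\mathbb P^k$ of $L$. The *coordinate-wise square* $L^{\circ2}$ is the image of $L$ under $[p_0:\dots:p_n]\mapsto[p_0^2:\dots:p_n^2]$. Put
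$$c=\frac{(k+3)(k+2)(k+1)(k-2)}{12}.$$
The following is the main theorem of [DGK] (Theorem 4.11 there).

**Theorem A.** *Suppose that $Z$ lies on a unique quadric, of rank $s$. Then $L^{\circ2}$ is the zero set of $n-\binom{k+2}2+2$ linear forms together with*

- *$c$ quadrics, if $s\ge4$;*
- *$c$ quadrics and $7$ cubics, if $s=3$;*
- *$c+2$ quadrics, if $s=2$.*

Rank $1$ cannot occur, because $Z$ spans $\mathbb P^k$.

### Previous results

The proof in [DGK] is the only proof of the whole statement that I know. It introduces five families of polynomials and verifies the cases $k\le5$ with Macaulay2. It reduces the general case to these on affine charts. It then establishes identities between the families, and constructs and counts bases for three of them. For $s\ge3$ it gives the result scheme-theoretically. The authors conjecture that the result holds ideal-theoretically for all $s$ (after Theorem 4.11, and in Remark 4.17).

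The variety $L^{\circ2}$ is a projection of a quadratic Veronese variety from a point. General results on projections of varieties with property $N_2$ give the number of quadrics containing it, and show that its ideal is generated in degrees at most $3$; see Park [P, Theorem 3.3] and also Ahn–Kwak [AK]. That bound does not decide when cubics are needed. Domokos [D] determined the ideal for $s=k+1=3$. Weinstein [W] lists computed generators for $s=k+1\in\{3,4\}$.

### What is new

Section 2 is a complete proof of Theorem A by elementary linear algebra. It needs no computer calculation, no reduction to small $k$ and no bases of equations, and it uses none of the results above.

Section 3, which is not needed for Theorem A, proves the conjecture. In particular it recovers the scheme-theoretic statement.

**Theorem B.** *For every $s\ge2$, the forms constructed in the proof of Theorem A minimally generate the homogeneous ideal of $L^{\circ2}$.*

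Two ideas are borrowed. Equation (1) below comes from conformal geometry, where it expresses the vanishing of the Weyl tensor of a hypersurface, with $B$ the Schouten tensor. For real $Y$ and $s=k+1\ge4$, Lemma 3 is the pointwise form of the Cartan–Schouten theorem on conformally flat hypersurfaces [C, S]. Our argument does not diagonalise $Y$, so it also covers complex matrices and degenerate quadrics. The covariant $\det(a,Ya,Y^2a)$, which supplies the seven cubics, appears in [D].

## 2. Proof of Theorem A

Let $N=k+1$ and $V=\mathbb C^N$. Let $M$ be the space of symmetric $N\times N$ matrices $Y=(y_{ij})$, and let $m=\dim M=\binom{N+1}2$. Then
$$c=\binom m2-\binom{N+3}4 .$$

Let $q\in M$ be the matrix of the quadric through $Z$. The linear map $M\to\mathbb C^{n+1}$, $Y\mapsto(z_i^TYz_i)_i$, has kernel $\mathbb Cq$ and sends $xx^T$ to $((z_i^Tx)^2)_i$. Its image has codimension $n-m+2$, which accounts for the linear forms. It identifies the affine cone over $L^{\circ2}$ with
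$$X=\{xx^T\bmod q : x\in V\}\subset M/\mathbb Cq .$$
The class of $Y$ lies in $X$ exactly when $\operatorname{rank}(Y-tq)\le1$ for some $t\in\mathbb C$.

Let $Q$ be the space of **all** quadratic forms on $M/\mathbb Cq$ that vanish on $X$. The quadrics in the theorem will be any basis of $Q$.

In §§2.1–2.3 we assume $s\ge3$ and choose coordinates with $q=\operatorname{diag}(1,\dots,1,0,\dots,0)$.

### 2.1. The quadrics

Let $K$ be the space of quadratic forms on $M$ that vanish on all $xx^T$. The substitution $y_{ij}\mapsto x_ix_j$ maps the quadratic monomials in $y$ onto the quartic monomials in $x$. So $K$ is spanned by the differences of monomials with the same image, which are the $2\times2$ minors, and
$$\dim K=\binom{m+1}2-\binom{N+3}4=c+m .$$

A form descends to $M/\mathbb Cq$ exactly when its derivative in the direction $q$ is zero. Hence
$$Q=\ker(\partial_q\colon K\to M^*).$$
So $Y$ is a common zero of $Q$ exactly when the functional $F\mapsto F(Y)$ on $K$ factors through $\partial_q$. This means that some $B\in M$ satisfies $F(Y)=(\partial_qF)(B)$ for all $F\in K$.

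The minors of $Y$ are the coordinates of the vectors $Ye_i\wedge Ye_j$. Therefore **$Y$ is a common zero of $Q$ if and only if some $B\in M$ satisfies**
$$Ya\wedge Yb=qa\wedge Bb+Ba\wedge qb\qquad\text{for all }a,b\in V. \tag{1}$$
Wedging with $qa$ gives the identity on which the proof rests:
$$qa\wedge Ya\wedge Yb=qa\wedge Ba\wedge qb. \tag{2}$$

**Lemma 1.** *If $C\in M$ and $qa\wedge Ca=0$ for all $a$, then $C\in\mathbb Cq$.*

*Proof.* We have the polynomial identities $a_1(Ca)_j=(qa)_j(Ca)_1$. The case $j=2$ shows that $a_1$ divides $(Ca)_1$, say $(Ca)_1=ta_1$. Then $(Ca)_j=t(qa)_j$ for all $j$. ∎

**Lemma 2.** *For $Y=0$ the only solution of (1) is $B=0$. Hence $\partial_q$ is surjective and $\dim Q=c$.*

*Proof.* By (2), $qa\wedge Ba\wedge qb=0$ for all $a,b$. Since $\operatorname{im}q$ is not contained in a plane, $qa\wedge Ba=0$. So $B=tq$, and (1) becomes $2t\,qa\wedge qb=0$, which gives $t=0$. The solutions of (1) with $Y=0$ form the annihilator of $\operatorname{im}\partial_q$, so $\partial_q$ is surjective. ∎

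### 2.2. Their zero set

**Lemma 3.** *Let $Y$ be a common zero of $Q$ with $\operatorname{rank}(Y-tq)\ge2$ for all $t$. Then $s=3$ and $\operatorname{im}Y\subset\operatorname{im}q$.*

*Proof.* Take $B$ as in (1). The leading $3\times3$ minor of $Y-tq$ is a nonzero polynomial in $t$. So only finitely many of the matrices $Y-tq$ have rank $2$. Their images are planes, none of which contains $\operatorname{im}q$. Also $Y\notin\mathbb Cq$. By Lemma 1, a general $a\in V$ therefore has $qa\wedge Ya\ne0$, with $qa$ in none of these planes. Fix such an $a$.

Suppose that $Ba=t\,Ya+t'qa$ for some scalars $t,t'$. Then (2) reads
$$qa\wedge Ya\wedge(Y-tq)b=0\qquad\text{for all }b .$$
So $\operatorname{im}(Y-tq)\subset\langle qa,Ya\rangle$, with equality because the rank is at least $2$. This contradicts the choice of $a$.

Hence $E=\langle qa,Ya,Ba\rangle$ has dimension $3$. Wedging (2) with $Ya$ shows that $qb\in E$ for all $b$. Wedging it with $Ba$ shows that $Yb\in E$ for all $b$. Thus $\operatorname{im}q=E\supset\operatorname{im}Y$. ∎

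Lemmas 2 and 3 prove Theorem A for $s\ge4$.

### 2.3. Rank three

Let $s=3$, and let $Y_0$ be the leading $3\times3$ block of $Y$. Put
$$h_Y(a)=\det(a,\,Y_0a,\,Y_0^2a),\qquad a\in\mathbb C^3 .$$
This is unchanged when a multiple of $q$ is added to $Y$. It vanishes identically in $a$ exactly when $Y_0$ has no cyclic vector. By the Jordan form, this means that $\operatorname{rank}(Y_0-tI)\le1$ for some $t$.

So $h_Y=0$ on $X$. On the other hand, by Lemma 3 a common zero of $Q$ outside $X$ has the form $Y=Y_0\oplus0$, and then $h_Y\ne0$. Thus $Q$ and the condition $h_Y=0$ cut out $X$.

The Laplacian of $h_Y$ with respect to $a$ is
$$2\sum_{i=1}^3\Big(\det(e_i,Y_0e_i,Y_0^2a)+\det(e_i,Y_0a,Y_0^2e_i)+\det(a,Y_0e_i,Y_0^2e_i)\Big).$$
This is zero, since the symmetry of $Y_0^{p+r}$ gives $\sum_iY_0^pe_i\wedge Y_0^re_i=0$. So $h_Y$ lies in the space of harmonic ternary cubics, which has dimension $10-3=7$. Its seven coordinates in that space are cubic forms in $Y$. They are the required cubics.

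### 2.4. Rank two

Let $s=2$, and now choose coordinates with $q=e_1e_2^T+e_2e_1^T$. The coordinates on $M/\mathbb Cq$ are the $y_{ij}$ with $\{i,j\}\ne\{1,2\}$. Under $y_{ij}\mapsto x_ix_j$, their $\binom m2$ products of degree two give every quartic monomial except $x_1^3x_2$ and $x_1x_2^3$. Hence $\dim Q=c+2$.

A common zero of $Q$ satisfies
$$y_{jj}y_{il}=y_{ij}y_{lj}\qquad(j\ge3,\ \{i,l\}\ne\{1,2\}).$$
If $y_{jj}\ne0$ for some $j\ge3$, it is the class of $xx^T$ with $x_i=y_{ij}/\sqrt{y_{jj}}$. Otherwise, taking $l=i$ gives $y_{ij}=0$ for all $i$ and all $j\ge3$, and $x=(\sqrt{y_{11}},\sqrt{y_{22}},0,\dots,0)$ works. So $Q$ cuts out $X$.

This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Let $S=\mathbb C[x_1,\dots,x_N]$. Identify $S_1$ with $V$, and identify $M^*$ with $S_2$ by $y_{ij}\mapsto x_ix_j$. The linear forms on $M/\mathbb Cq$ then form a hyperplane $U\subset S_2$. Put $T=\operatorname{Sym}U$. The ideal of $X$ is the kernel $J$ of the natural map $T\to S$, which sends $T_d$ into $S_{2d}$. We have $J_1=0$ and $J_2=Q$.

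We must show that $Q$ generates $J$ when $s\ne3$, and that exactly the seven cubics must be added when $s=3$. We use two standard facts.

**(F1)** If $\alpha\in\Lambda^pV$ and $e_i\wedge\alpha=0$ for $i=1,\dots,s$, then $\alpha$ is divisible by $e_1\wedge\dots\wedge e_s$. In particular $\alpha=0$ if $s>p$. This is immediate in the standard basis, and it holds with coefficients in any vector space.

**(F2)** Let $\eta$ be a polynomial $1$-form whose coefficients include a regular sequence of length $3$. Then every polynomial $2$-form $\psi$ with $\eta\wedge\psi=0$ equals $\eta\wedge\alpha$ for a polynomial $1$-form $\alpha$. This is the exactness of the Koszul complex below the depth [E, Theorem 17.4].

In §§3.1–3.3 we again take $s\ge3$ and $q$ diagonal, so that $S_2=U\oplus\mathbb Cx_1^2$.

### 3.1. Reduction to explicit cubics

We first note that $US_1=S_3$. A functional on $S_3$ that kills $US_1$ is a symmetric trilinear form of the shape $(a,b,w)\mapsto(a^Tqb)\,\ell(w)$. If $\ell\ne0$, symmetry in $b$ and $w$ forces $\operatorname{rank}q\le1$. So $\ell=0$.

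By Lemma 2, $\dim T_2-\dim Q=\dim S_4$, so $T_2\to S_4$ is onto. It follows that $T_d\to S_{2d}$ is onto for all $d\ge2$. For each $u\in U$, choose any lift $f(u)\in T_2$ of $x_1^2u$.

**Lemma 4.** *The ideal $J$ is generated by $Q$ and the cubics $uf(v)-vf(u)$, for $u,v\in U$.*

*Proof.* The algebra $R=S/(U)$ is $\mathbb C\oplus V\oplus\mathbb C$, with the product $V\times V\to\mathbb C$ given by $q$. Compute $\operatorname{Tor}_2^S(R,\mathbb C)$ from the Koszul complex $\Lambda^\bullet V\otimes R$. It vanishes in degrees at least $5$. In degree $4$ it is the cokernel of the contraction $\Lambda^3V\otimes V\to\Lambda^2V$ by $q$. The transpose of this contraction is $\alpha\mapsto(b\mapsto qb\wedge\alpha)$, which is injective by (F1). So the Tor group also vanishes in degree $4$.

Hence the syzygy module $\Sigma=\ker(U\otimes S\to S)$ is generated by its part in $U\otimes S_1$. Let $d\ge3$. Since $S_{2d-3}\subset(U)$, the part of $\Sigma$ in $U\otimes S_{2d-2}$ lies in $U\Sigma$. For $\sum u_i\otimes g_i\in\Sigma$ and $v\in U$ we have
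$$v\sum u_i\otimes g_i=\sum(u_i\otimes vg_i-v\otimes u_ig_i).$$
So that part of $\Sigma$ is spanned by the elements
$$u\otimes vg-v\otimes ug\qquad(u,v\in U,\ g\in S_{2d-4}). \tag{3}$$

Now let $F=\sum u_iG_i\in J_d$. The image of $\sum u_i\otimes G_i$ in $U\otimes S_{2d-2}$ is a linear combination of elements (3). So, modulo $UJ_{d-1}$, we obtain $F$ by lifting these elements to $U\otimes T_{d-1}$ and multiplying out.

If $g$ lifts to $G\in T_{d-2}$, then (3) lifts to $u\otimes vG-v\otimes uG$, which multiplies out to $0$. This applies to every $g$ when $d\ge4$, and to $g\in U$ when $d=3$. The remaining case is $d=3$ and $g=x_1^2$, which gives $uf(v)-vf(u)$. ∎

### 3.2. The cubics in terms of (1)

Represent each class in $M/\mathbb Cq$ by its unique matrix $Y$ with $y_{11}=0$. The entries of $Y$ are then elements of $T_1$. Choose a linear right inverse $\sigma\colon M^*\to K$ of $\partial_q$. Define a symmetric matrix $B$ with entries in $T_2$ by
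$$\ell(B)=\sigma(\ell)(Y)\qquad(\ell\in M^*).$$
Since $F-\sigma(\partial_qF)\in Q$ for every $F\in K$, the identities (1) and (2) hold modulo $Q$.

At the point $Y=xx^T-x_1^2q$ of $X$, direct substitution shows that $-x_1^2\,xx^T+\frac12x_1^4\,q$ solves (1). By Lemma 2 the solution is unique, so this is the value of $B$ there. We may therefore take $f(u)=-u(B)$. The cubics of Lemma 4 then span the same space as the coordinates of $Y\wedge B$ in $\Lambda^2(M/\mathbb Cq)$.

For $C\in M$ write $C[a]=\frac12a^TCa$, and identify the vector $Ca$ with the $1$-form $dC$ in the variables $a$.

**Lemma 5.** *The linear map that sends $C\wedge D\in\Lambda^2(M/\mathbb Cq)$ to the $3$-form $dq\wedge dC\wedge dD$ is injective.*

*Proof.* Let $\phi=\sum C_i\wedge D_i\in\Lambda^2M$ and $\psi=\sum dC_i\wedge dD_i$, and suppose $dq\wedge\psi=0$. By (F2), $\psi=dq\wedge\alpha$, where we may take $\alpha$ to have linear coefficients. Since $\psi$ is closed, $dq\wedge d\alpha=0$. The $2$-form $d\alpha$ is constant, so it is zero by (F1). Thus $\alpha=dG$ for some $G\in M$. After replacing $\phi$ by $\phi-q\wedge G$, we may assume $\psi=0$.

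Put $P(a,b)=\sum(C_i[a]D_i[b]-D_i[a]C_i[b])$. Expanding gives
$$P(a,b)-P(a,b-a)=\tfrac12\psi_a(a,b)=0,$$
where $\psi_a$ is the value of $\psi$ at the point $a$. Since $P$ is antisymmetric, it is unchanged when either argument is added to or subtracted from the other. It is also even in each argument. Hence
$$P(a,b)=P(a,b-a)=P(b,b-a)=P(b,-a)=-P(a,b).$$
So $P=0$, which means $\phi=0$. ∎

By Lemmas 4 and 5, $J$ is generated by $Q$ and the coefficients of
$$\Theta=qa\wedge Ya\wedge Ba=dq\wedge dY\wedge dB .$$

### 3.3. Conclusion for $s\ge3$

All congruences are modulo the ideal $(Q)$. Wedging (2) with $Ya$ gives
$$\Theta\wedge qb\equiv0\qquad\text{for all }b.$$
If $s\ge4$, then $\Theta\equiv0$ by (F1), so $J=(Q)$.

If $s=3$, then (F1) gives $\Theta\equiv\theta(a)\,da_1\wedge da_2\wedge da_3$. Since $\Theta$ is closed, $\theta$ does not involve $a_4,\dots,a_N$ modulo $(Q)$. So $\theta\equiv\det(a,Y_0a,B_0a)$, where $a\in\mathbb C^3$ and $B_0$ is the leading $3\times3$ block of $B$.

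The blocks $Y_0,B_0$ satisfy the $3\times3$ case of (1) modulo $Q$. That system has the solution
$$B_0'=-Y_0^2+(\operatorname{tr}Y_0)\,Y_0-\tfrac14\big((\operatorname{tr}Y_0)^2-\operatorname{tr}Y_0^2\big)I .$$
Indeed, for $Y_0=\operatorname{diag}(y_1,y_2,y_3)$ the diagonal entries $\beta_i$ of $B_0'$ satisfy $\beta_i+\beta_j=y_iy_j$ for $i\neq j$, which is (1). Orthogonal conjugation gives the claim for all real $Y_0$, and hence as a polynomial identity. By Lemma 2, $B_0\equiv B_0'$. Therefore $\theta\equiv-h_Y$, and $J$ is generated by $Q$ and the seven cubics of §2.3.

It remains to check minimality for $s=3$. The forms $h_Y$ span a nonzero $SO(3)$-stable space of harmonic cubics. The harmonic cubics form an irreducible representation, so this span has dimension $7$. Thus the seven cubics are linearly independent on the matrices $Y_0\oplus0$. But $Q$ vanishes on all these matrices, because $B_0'\oplus0$ solves (1). So the seven cubics are linearly independent modulo $(Q)$.

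### 3.4. Rank two

Use the coordinates of §2.4. A monomial of $T$ with image $\mu\in S$ is a way of splitting the factors of $\mu$ into pairs, none of which is $x_1x_2$. The ideal $J$ is spanned by the differences of pairings of the same $\mu$. A *switch* replaces two pairs by another allowed pairing of their four factors. It does not change a monomial modulo $(Q)$.

By induction on the degree, it suffices to show that two pairings of $\mu$ can be made to share a pair by switches. If $x_1\nmid\mu$, every pair is allowed and one switch suffices. If $\mu$ has at most one factor of index at least $3$, counted with multiplicity, then parity determines the pairing.

In the remaining case, fix a factor $x_j$ of $\mu$ with $j\ge3$. We create the pair $x_1x_j$ in any given pairing. Take a pair $x_jx_p$. If $p=2$, there is another pair $x_lx_i$ with $l\ge3$. Switch these two to $(x_jx_i)(x_lx_2)$ if $i\ne2$, and to $(x_jx_l)(x_2x_2)$ if $i=2$. So we may assume $p\ne2$. If $p=1$ we are done. If $p\ge3$, take a pair $x_1x_i$ and switch to $(x_1x_j)(x_px_i)$.

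Hence $J=(Q)$. This completes the proof of Theorem B. ∎

## 4. Two remarks

**Symmetric matrices with an eigenspace of codimension at most one.** Sections 2 and 3 describe $X$ for any $q$ of rank at least $2$. Take $q=I$ and $N\ge4$, and write $Y_{ij|lp}$ for the $2\times2$ minors. For distinct indices, (1) says
$$Y_{ij|lp}=0,\qquad Y_{il|ip}=B_{lp},\qquad Y_{ij|ij}=B_{ii}+B_{jj}.$$
Eliminating $B$ from this linear system gives
$$Y_{ij|lp}=0,\qquad Y_{il|ip}=Y_{jl|jp},\qquad Y_{il|il}-Y_{ip|ip}=Y_{jl|jl}-Y_{jp|jp}.$$
These are the equations of [DGK, Corollary 4.5]. By Section 3 they generate the vanishing ideal of this set of matrices.

**The degree formula.** The general degree formula [DGK, Theorem 2.3] is independent of the above, and a standard argument proves it quickly. For $r>0$, the fibres of the coordinate-wise $r$-th power map $\varphi_r$ are the orbits of $\Gamma=\mathbb Z_r^{n+1}/\mathbb Z_r$. Let $W\subset\mathbb P^n$ be irreducible, and let $\mathrm{Stab}$ and $\mathrm{Fix}$ be its setwise and pointwise stabilisers in $\Gamma$. For general $p\in W$, we have $\tau p\in W$ only if $\tau\in\mathrm{Stab}$, and $\tau p=p$ only if $\tau\in\mathrm{Fix}$. So $\varphi_r|_W$ has degree $|\mathrm{Stab}|/|\mathrm{Fix}|$ onto its image. Since $\varphi_r^*\mathcal O(1)=\mathcal O(r)$, the projection formula gives
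$$\deg\varphi_r(W)=\frac{|\mathrm{Fix}|}{|\mathrm{Stab}|}\;r^{\dim W}\deg W .$$
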